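\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathbf{V}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Sl}{\mathbf{Sl}}
\newcommand{\om}[1]{\overline{\Omega}_{#1}\mathbf{S}}
\newcommand{\tk}{\mathtt{t}_k}
\newcommand{\tn}{\mathtt{t}_n}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{\bf A short proof of the transfer of pointlike\\ reducibility from $\V$ to $\V*\D$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\D$ be the pseudovariety of definite semigroups. Costa, Nogueira and Teixeira proved that, for suitable
implicit signatures $\sigma$, the $\sigma$-reducibility of a pseudovariety $\V$ relatively to a pointlike system
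of equations is inherited by $\V*\D$. We derive this theorem directly from the definition of the semidirect
product. The solution over $\V*\D$ is obtained from a solution over $\V$ by a single substitution. The proof
applies to every pseudovariety $\V$ and asks of $\sigma$ only that the $\omega$-powers of words be $\sigma$-words.
\end{abstract}

\section{Introduction}

Eilenberg's correspondence~\cite{Eilenberg} turns many questions about rational languages into membership
problems for \emph{pseudovarieties}, the classes of finite semigroups closed under division and finite direct
products. Such problems are delicate for semidirect products, which may be undecidable even when both factors are
decidable~\cite{Rhodes}. The products $\V*\D$, where $\D$ consists of the finite semigroups whose idempotents are
right zeros, have had a prominent place in the theory since the work of Straubing~\cite{Straubing} and
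Tilson~\cite{Tilson}. Steinberg~\cite{Steinberg} showed that decidability of pointlike sets passes from $\V$ to
$\V*\D$, and Place and Zeitoun~\cite{PZ1,PZ2} gave elementary proofs of the corresponding statements for the
separation and covering problems.

\emph{Reducibility} was introduced by Almeida and Steinberg~\cite{AS}, following Ash~\cite{Ash}. Given an
implicit signature $\sigma$, it requires that a system of equations with rational constraints which can be solved
over $\V$ by pseudowords can also be solved by $\sigma$-words. Costa, Nogueira and Teixeira~\cite[Theorem~6.1]{CNT1}
proved that $\sigma$-reducibility relatively to a system of equations $x=x'$ passes from $\V$ to $\V*\D$. They
assume that $\V$ is not locally trivial, that $\sigma$ is highly computable and expresses the $\omega$-powers of
words, and that an auxiliary ``$\sigma$-maximal'' signature $\sigma^*$ has a certain factorization property.
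Their proof takes from~\cite{ACT} the $\sigma^*$-reducibility of the products $\V*\D_k$ with the pseudovarieties
of $k$-definite semigroups. It then inserts $\omega$-powers in a solution over $\V*\D_k$, and checks the result
against a description of the pseudoidentities of all the $\V*\D_\ell$. The same authors later refined this method
to treat graph equation systems for the canonical signature~\cite{CNT2}; those systems are not considered here.

In this paper we give a short, self-contained proof of the theorem of~\cite{CNT1}, retaining only the hypothesis
on $\omega$-powers. The idea of inserting $\omega$-powers without disturbing the constraints comes
from~\cite{CNT1}. The places where we insert them are essentially the \emph{distinguished positions} of Place and
Zeitoun~\cite[Section~5.1]{PZ1}, a device adapted from work of Place and Segoufin and going back
to~\cite{Straubing}. The use of a window of double length is also found in~\cite{PZ1}. The function $\beta$ of
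Section~\ref{s:beta} is the classical one of the wreath product principle, and it appears in~\cite{ACT,CNT1} as
well.

The simplification lies in the way these ingredients are combined. Each $\omega$-power is written immediately
after the letter that calls for it, and no letter is erased. The whole insertion is then a semigroup homomorphism
$\psi$ applied after $\beta$, with no corrections at the two ends of a word and no comparison of pumping positions
in overlapping factors. Being a homomorphism, $\psi$ can be applied directly to a solution over $\V$ by
$\sigma$-words, so neither $\sigma^*$ nor the reducibility of $\V*\D_k$ is needed. Finally, one multiplication in a
semidirect product shows that the result is a solution over $\V*\D$, which replaces the analysis of
pseudoidentities over the $\V*\D_\ell$.

\section{Preliminaries}

We use only the basic properties of free profinite semigroups, for which see~\cite{Almeida}. Alphabets are finite,
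and $\V$ is an arbitrary pseudovariety of semigroups. We write $S^1$ for a semigroup $S$ with an identity $1$
adjoined, and we extend homomorphisms by $1\mapsto 1$.

The free profinite semigroup $\om A$ on an alphabet $A$ is a compact metric semigroup in which $A^+$ is dense. Its
elements are the \emph{pseudowords}. Every mapping from $A$ to a profinite semigroup extends uniquely to a
continuous homomorphism on $\om A$. We write $\V\models\pi=\rho$ if $h\pi=h\rho$ for all continuous homomorphisms
$h$ from $\om A$ to members of $\V$; it suffices to check this on a class of semigroups generating $\V$. The
idempotent $\lim\pi^{m!}$ is denoted by $\pi^\omega$.

If a semigroup $D$ acts on the left of a semigroup $T$ by endomorphisms $t\mapsto{}^{d}t$, then the
\emph{semidirect product} $T*D$ is the set $T\times D$ with products given by
\begin{equation}\label{eq:product}
 (t_1,d_1)(t_2,d_2)\cdots(t_m,d_m)
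 =\bigl(t_1\cdot{}^{d_1}t_2\cdots{}^{d_1\cdots d_{m-1}}t_m,\ d_1d_2\cdots d_m\bigr).
\end{equation}
We put ${}^{1}t=t$, and denote by $h_1$ and $h_2$ the components of a mapping $h$ into $T*D$. The pseudovariety
$\V*\D$ is generated by the semigroups $T*D$ with $T\in\V$ and $D\in\D$. It contains $\D$.

For $k\ge1$, let $A_k$ be the set of non-empty words of length at most $k$, and let $\tk w$ be the longest suffix
of length at most $k$ of $w\in A^*$. With the product $u\cdot v=\tk(uv)$, the set $A_k$ is a member of $\D$. Thus
$\tk$ extends to a continuous homomorphism $\om A\to A_k$.

An \emph{implicit signature} $\sigma$ is a set of implicit operations that includes the multiplication. The
\emph{$\sigma$-words} are the pseudowords obtained from the letters by means of the operations of $\sigma$. Since
continuous homomorphisms commute with implicit operations, a continuous homomorphism $\om B\to\om A$ that maps
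letters to $\sigma$-words maps all $\sigma$-words to $\sigma$-words.

Let $\Sigma$ be a set of equations $x=x'$ between variables from a finite set $X$. Consider an alphabet $A$, a
continuous homomorphism $\delta$ from $\om A$ onto a finite semigroup $S$, and a mapping $\varphi:X\to S^1$. A
\emph{$\V$-solution} of $\Sigma$ with respect to $(\varphi,\delta)$ is a mapping $\eta:X\to(\om A)^1$ such that
$\delta\eta=\varphi$ and $\V\models\eta x=\eta x'$ for each equation $x=x'$ of $\Sigma$. It is a
\emph{$(\V,\sigma)$-solution} if its values other than $1$ are $\sigma$-words. We call $\V$
\emph{$\sigma$-reducible relatively to $\Sigma$} if, for all $A$, $\delta$ and $\varphi$, there is a
$(\V,\sigma)$-solution whenever there is a $\V$-solution. If this holds for all the systems $x_1=\cdots=x_m$, then
$\V$ is \emph{pointlike $\sigma$-reducible}.

In the next two sections, we fix a continuous homomorphism $\delta$ from $\om A$ onto a finite semigroup $S$ and we put
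$$n=|S|+1,\qquad k=2n,\qquad Q=A_k\cup\{1\},\qquad B=Q\times A.$$

\section{Transforming $\V*\D$-solutions into $\V$-solutions}\label{s:beta}

Let $\beta:A^+\to B^+$ be the function that labels each letter with the (at most) $k$ letters preceding it:
$$\beta(a_1\cdots a_m)=(q_0,a_1)(q_1,a_2)\cdots(q_{m-1},a_m),
 \qquad\text{where } q_0=1 \text{ and } q_i=\tk(a_1\cdots a_i).$$
The two properties of $\beta$ that we need are standard, and we include their proofs.

\begin{lemma}\label{l:beta}
The function $\beta$ has a continuous extension $\beta:\om A\to\om B$. If $\pi,\rho\in\om A$ and
$\V*\D\models\pi=\rho$, then $\tk\pi=\tk\rho$ and $\V\models\beta\pi=\beta\rho$.
\end{lemma}

\begin{proof}
Let $g$ be a continuous homomorphism from $\om B$ to a finite semigroup $T$. Let $A_k$ act on the direct power
$T^Q$ by $({}^{d}f)(q)=f(\tk(qd))$. Define a continuous homomorphism $h:\om A\to T^Q*A_k$ by $ha=(f_a,a)$, where
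$f_a(q)=g(q,a)$. By~\eqref{eq:product},
\begin{equation}\label{eq:wreath}
 g\beta w=(h_1w)(1)
\end{equation}
for all $w\in A^+$. So, for every $g$, the value $g\beta w$ is determined by the image of $w$ in a finite
semigroup. This means that $\beta$ is uniformly continuous. It therefore extends to $\om A$,
and~\eqref{eq:wreath} holds for all pseudowords $w$.

Suppose that $\V*\D\models\pi=\rho$. Then $\tk\pi=\tk\rho$ because $A_k\in\D$. If $T\in\V$, then
$T^Q*A_k\in\V*\D$, whence $h\pi=h\rho$ and $g\beta\pi=g\beta\rho$.
\end{proof}

\begin{lemma}\label{l:constraint}
There is a continuous homomorphism $\delta'$ from $\om B$ onto a finite semigroup with the following property. If
$\pi\in\om A$ and $\tau\in(\om B)^1$ satisfy $\delta'\tau=\delta'\beta\pi$, then $\tau=\beta\rho$ for some
$\rho\in\om A$ such that $\tk\rho=\tk\pi$ and $\delta\rho=\delta\pi$.
\end{lemma}

\begin{proof}
Consider the partial deterministic automaton over $B$ with set of states $Q\times S^1$ and transitions
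$$(q,s)\xrightarrow{\ (q,a)\ }\bigl(\tk(qa),\,s\,\delta a\bigr),$$
and let $\delta'$ be the continuous homomorphism onto its transition semigroup. The non-empty words that can be
read from the state $(1,1)$ are exactly the words $\beta w$ with $w\in A^+$, and $\beta w$ leads to
$(\tk w,\delta w)$. By continuity, $\delta'\beta\pi$ sends $(1,1)$ to $(\tk\pi,\delta\pi)$.

If $\delta'\tau=\delta'\beta\pi$, it follows that $\tau\ne1$ and that $\tau$ is a limit of words leading from
$(1,1)$ to $(\tk\pi,\delta\pi)$. These words have the form $\beta w_m$ with $\tk w_m=\tk\pi$ and
$\delta w_m=\delta\pi$. Take for $\rho$ the limit of a convergent subsequence of $(w_m)_m$.
\end{proof}

\section{Transforming $\V$-solutions into $\V*\D$-solutions}\label{s:theta}

Let $u\in A_n$. If $\delta(uz)=\delta u$ for some $z\in A^+$, choose one such $z$ and put $\e_u=z^\omega$.
Otherwise, put $\e_u=1$. For an arbitrary word $w\in A^+$, let $\e_w=\e_{\tn w}$. As $\tn w$ is a suffix of $w$,
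we have
\begin{equation}\label{eq:stable}
 \delta(w\,\e_w)=\delta w .
\end{equation}
Let $\psi:\om B\to\om A$ be the continuous homomorphism given by
$$\psi(q,a)=a\,\e_{qa},$$
and let $\theta$ be the continuous function $\psi\beta:\om A\to\om A$. Since $k\ge n$, its effect on words is
\begin{equation}\label{eq:theta}
 \theta(a_1a_2\cdots a_m)=a_1\e_{a_1}\;a_2\e_{a_1a_2}\cdots a_m\e_{a_1\cdots a_m}.
\end{equation}
We also put $\theta1=1$. The next lemma says that the inserted idempotents have no effect in $S$, whereas over
$\D$ they suppress everything but the end of the word.

\begin{lemma}\label{l:theta}
$(a)$ For every $\pi\in\om A$, $\delta\theta\pi=\delta\pi$.

$(b)$ For every $w\in A^+$, $\D\models\theta w=\theta\tk w$.
\end{lemma}

\begin{proof}
$(a)$ For a word, use~\eqref{eq:stable} to delete the factors $\e_{a_1\cdots a_i}$ of~\eqref{eq:theta} one at a
time, from left to right. The general case follows by continuity.

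$(b)$ We may assume that $|w|>k$. Write $\tk w=uc_1\cdots c_n$, where $|u|=n$ and the $c_i$ are letters, and put
$\varepsilon_i=\e_{uc_1\cdots c_i}$. As $\e_v$ depends only on $\tn v$, formula~\eqref{eq:theta} shows that both
$\theta w$ and $\theta\tk w$ end with $c_1\varepsilon_1\cdots c_n\varepsilon_n$.

Since $n>|S|$, there are $1\le i<j\le n$ with $\delta(c_1\cdots c_i)=\delta(c_1\cdots c_j)$. The word
$v=\tn(uc_1\cdots c_i)$ ends with $c_1\cdots c_i$, so $\delta(vc_{i+1}\cdots c_j)=\delta v$. Hence
$\varepsilon_i=\e_v$ is the $\omega$-power of a non-empty word, and its image in any member of $\D$ is a right
zero. Over $\D$, both $\theta w$ and $\theta\tk w$ are therefore equal to
$\varepsilon_i\,c_{i+1}\varepsilon_{i+1}\cdots c_n\varepsilon_n$.
\end{proof}

We can now show that the implication in Lemma~\ref{l:beta} may be reversed, provided that $\theta$ is applied.

\begin{proposition}\label{p:theta}
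If $\pi,\rho\in\om A$ satisfy $\tk\pi=\tk\rho$ and $\V\models\beta\pi=\beta\rho$, then
$\V*\D\models\theta\pi=\theta\rho$.
\end{proposition}

\begin{proof}
Let $h:\om A\to T*D$ be a continuous homomorphism, with $T\in\V$ and $D\in\D$. Define a continuous homomorphism
$g:\om B\to T$ by
$$g(q,a)={}^{h_2\theta q}\bigl(h_1\psi(q,a)\bigr).$$
Let $w=a_1\cdots a_m\in A^+$ and $\beta w=(q_0,a_1)\cdots(q_{m-1},a_m)$. Then
$h\theta w=(t_1,d_1)\cdots(t_m,d_m)$, where $(t_i,d_i)=h\psi(q_{i-1},a_i)$. As $h_2$ is a continuous homomorphism
into $D$, Lemma~\ref{l:theta}$(b)$ gives
$$d_1\cdots d_i=h_2\theta(a_1\cdots a_i)=h_2\theta q_i\qquad(1\le i\le m).$$
Thus ${}^{d_1\cdots d_{i-1}}t_i=g(q_{i-1},a_i)$ for every $i$, and~\eqref{eq:product} becomes
$$h\theta w=\bigl(g\beta w,\ h_2\theta\tk w\bigr).$$
By continuity, this equality holds for all $w\in\om A$. By hypothesis, its right side takes the same value at
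$\pi$ and at $\rho$. Hence $h\theta\pi=h\theta\rho$.
\end{proof}

\section{Pointlike reducibility of $\V*\D$}

The assumption on $\sigma$ in the following statement is part of condition $(is.1)$ of~\cite{CNT1}, so the
statement contains~\cite[Theorem~6.1]{CNT1}.

\begin{theorem}\label{t:main}
Let $\sigma$ be an implicit signature such that $z^\omega$ is a $\sigma$-word for every non-empty word $z$, and
let $\Sigma$ be a set of equations $x=x'$ between variables from a finite set $X$. For every pseudovariety $\V$
that is $\sigma$-reducible relatively to $\Sigma$, the pseudovariety $\V*\D$ has the same property.
\end{theorem}

\begin{proof}
Let $\eta$ be a $\V*\D$-solution of $\Sigma$ with respect to $(\varphi,\delta)$, and apply to $\delta$ the
constructions of Sections~\ref{s:beta} and~\ref{s:theta}. We may assume that $\eta X\subseteq\om A$. Indeed,
$A_k\in\V*\D$ distinguishes $1$ from every element of $\om A$, so $\Sigma$ relates the variables of value $1$ only
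to each other. One may give all of them the same letter as a provisional value, adjusting $\varphi$, and restore
the value $1$ at the end.

By Lemma~\ref{l:beta}, $\beta\eta$ is a $\V$-solution of $\Sigma$ with respect to $(\delta'\beta\eta,\delta')$.
Hence there is a $(\V,\sigma)$-solution $\tau$ with respect to that pair. By Lemma~\ref{l:constraint}, for each
$x\in X$ we have $\tau x=\beta\rho_x$ for some $\rho_x\in\om A$ with $\tk\rho_x=\tk\eta x$ and
$\delta\rho_x=\varphi x$. Put
$$\eta'x=\psi\tau x=\theta\rho_x .$$
This is a $\sigma$-word, because $\tau x$ is one and $\psi$ maps letters to $\sigma$-words. By
Lemma~\ref{l:theta}$(a)$, $\delta\eta'=\varphi$. Finally, for each equation $x=x'$ of $\Sigma$ we have
$\tk\rho_x=\tk\eta x=\tk\eta x'=\tk\rho_{x'}$ and $\V\models\beta\rho_x=\beta\rho_{x'}$, so that
$\V*\D\models\eta'x=\eta'x'$ by Proposition~\ref{p:theta}. Thus $\eta'$ is a $(\V*\D,\sigma)$-solution of $\Sigma$
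with respect to $(\varphi,\delta)$.
\end{proof}

The theorem applies to the canonical signature $\kappa=\{xy,x^{\omega-1}\}$, since $z^\omega=z^{\omega-1}z$, and
to the signature $\omega=\{xy,x^\omega\}$.

\begin{corollary}
For $\sigma$ as in Theorem~\ref{t:main}, and in particular for $\kappa$ and $\omega$, the operator
$\V\mapsto\V*\D$ preserves pointlike $\sigma$-reducibility.
\end{corollary}

\begin{remark}
The same proof works as soon as $\sigma$ contains a non-explicit operation $o$, that is, one not given by a word.
This is the hypothesis used by Borlido~\cite{Borlido} for the pseudovarieties $\mathbf{DRH}$. Choose $N\ge1$ such
that $s^N$ is idempotent for all $s\in S$, and replace $z^\omega$ in the definition of $\e_u$ by the $\sigma$-word
$o(z^N,\ldots,z^N)$. Its value under $\delta$ is still $\delta(z^\omega)$. It is a limit of powers $z^m$ with
$m\to\infty$, so it is also equal to $z^\omega$ over $\D$. Nothing else about $z^\omega$ was used.

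For all remaining signatures the transfer fails, because the $\sigma$-words are then just words. The pseudovariety
$\Sl$ of semilattices is pointlike $\sigma$-reducible, since every pseudoword agrees with some word both in $S$
and in the finite free semilattice on $A$. On the other hand, $\Sl*\D$ is aperiodic, so it satisfies
$a^\omega=a^{\omega+1}$, and these two pseudowords have different values in the two-element group generated by
$a$. No two distinct words are equal over $\Sl*\D$, as it contains all the semigroups $A_k$. Hence $\Sl*\D$ is not
$\sigma$-reducible relatively to $x=x'$.
\end{remark}

\end{document}
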